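# A short proof of [Q,R]=0 for log symplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Loizides, Sjamaar and Song proved that quantization commutes with reduction for compact Hamiltonian log symplectic manifolds with normal crossing poles. We give a short proof from textbook facts about Dirac operators. The key estimate comes from one identity between trace norms and one integration by parts. The proof uses no transversally elliptic operators, no symplectic normal form, and no information about the structure of the critical set of $|\mu|^2$.

## 1. Introduction

**Previous work.** For compact symplectic manifolds, $[Q,R]=0$ was conjectured by Guillemin and Sternberg [GS] and proved by Meinrenken [Mei]. Tian and Zhang [TZ] gave an analytic proof, and Paradan [P] a K-theoretic one.

Guillemin, Miranda and Weitsman [GMW] introduced a formal quantization for forms with a pole along a smooth hypersurface and nonzero modular weights. Braverman, Loizides and Song [BLS] proved $[Q,R]=0$ in that case. The general log symplectic theorem is due to Lin, Loizides, Sjamaar and Song [LLSS, Theorem 4.13]. Haj Saeedi Sadegh [H] has recently extended it to a class of forms with higher order poles.

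The proof in [LLSS] combines a count of weights with three other ingredients:

1. A study of the Kirwan vector field. This shows that $|\mu|^2$ has finitely many critical values and, using cones of modular weights, that regularizing the field near the poles creates no new zeros.
2. Atiyah's index theory of transversally elliptic symbols [A], and the non-abelian localization and vanishing theorems that Paradan and Vergne build on it [PV, Theorems 8.6 and 9.6].
3. A normal form near $\mu^{-1}(0)$, from the Darboux–Moser–Weinstein theory of Lie algebroids [LLSS2].

**What is new.** We prove the full theorem without any of these three ingredients and without any earlier $[Q,R]=0$ theorem. There are two simplifications.

- We prove a Tian–Zhang type estimate for an *arbitrary* invariant metric and an *arbitrary* equivariant map $\phi:M\to\mathfrak g$. The derivative of $\phi$ cancels out of the estimate by linear algebra (Lemma 1). A global integration by parts then replaces all local analysis at the zeros of the Kirwan field outside $\phi^{-1}(0)$ (Lemma 2).
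- The weight inequality required by this estimate holds even on the polar divisor (Section 4). So we do not need to know where the regularized Kirwan field vanishes.

As by-products, properness of the momentum map is replaced by a weaker condition, and the Spin$_c$ structure can be any one with the right determinant line. For the empty divisor, the argument proves the classical non-abelian theorem for a free action on $\mu^{-1}(0)$.

**Credit and background.** The deformation of the Dirac operator and the plan of Section 3 come from [TZ], following Witten [W] and Bismut–Lebeau [BL]. Condition (W) below is the positivity criterion of [PV], so for Theorem B we claim the proof, not the statement. Hochs and Song [HS] obtained a related analytic vanishing theorem by deforming the momentum map. Lemma 2 is an elementary relative of Melin's inequality [Mel]. The weight count in Section 4 adapts that of [P, LLSS].

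We use the Lichnerowicz formula, the spectral theorem and homotopy invariance of the index on a closed manifold (see [LM]), and the spectrum of the harmonic oscillator. The Atiyah–Singer formula is used only to see that the quantization of the reduced space is determined by its orientation, as in [LLSS].

## 2. The theorem

Let $G$ be a compact connected Lie group, and identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant inner product. On a $G$-manifold $M$, put $X_M(m)=\frac{d}{dt}\big|_{0}\exp(-tX)m$, and let $\mathfrak g_m$ be the Lie algebra of the stabilizer $G_m$.

### Spinor bundles

A *spinor bundle* for a Euclidean bundle $V$ of even rank is a $\mathbb Z_2$-graded Hermitian bundle $E$ of irreducible Clifford modules. The operators $c(v)$ are odd and skew-adjoint, with $c(v)^2=-|v|^2$.

Such an $E$ determines an orientation of $V$ and a determinant line $\mathcal L_E=\operatorname{Hom}_{\mathrm{Cl}(V)}(E^*,E)$. Both are multiplicative under graded tensor products, and $\mathcal L_{E\otimes L}=\mathcal L_E\otimes L^2$ for a line bundle $L$. If $V$ is Hermitian, then $\Lambda V$ is a spinor bundle with $c(v)=(v\wedge)-(v\wedge)^*$. It has the complex orientation and determinant line $\det_{\mathbb C}V$.

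When $V=TM$ and $M$ is closed, $\operatorname{ind}(E)$ denotes the index of the Dirac operator. In the equivariant case, $\operatorname{ind}(E)^G$ denotes its index on invariant sections. A change of invariant metric transports $E$ without changing its index, orientation or determinant line.

### Log symplectic data

We recall the setting of [LLSS, §§2–3]. Let $M$ be a closed $G$-manifold with finitely many invariant hypersurfaces $Z_j$ that cross normally and have global defining functions $f_j$. Thus the $f_j$ vanishing at any given point are part of a coordinate system there.

The log tangent bundle $\mathcal T$ is the bundle whose sections are the vector fields tangent to every $Z_j$. Let $\omega\in\Gamma(\Lambda^2\mathcal T^*)$ be closed, nondegenerate and invariant. Fix an invariant complex structure $J$ on $\mathcal T$ such that $\omega(\cdot,J\cdot)$ is a metric.

A *momentum map* is an equivariant map $\mu$ with
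$$
\iota(X_M)\omega=-d\langle\mu,X\rangle,\qquad \mu=\bar\mu-\sum_j\log|f_j|\;c_j. \tag{1}
$$
Here $\bar\mu:M\to\mathfrak g$ is smooth and the $c_j\in\mathfrak g$ are central. The domain of $\mu$ is $M^\circ=M\setminus\bigcup_{c_j\ne0}Z_j$. The $f_j$ are chosen invariant, with $|f_j|=1$ outside an invariant tubular neighbourhood $U_j$ of $Z_j$. (In the notation of [LLSS, §3.1], $f_j$ is the square root of $h_{Z_j}$ that has the sign of a given defining function, and $c_j$ is the modular weight up to sign.)

A *prequantum line bundle* $L$ satisfies Kostant's formula with respect to $\bar\mu$. We use only the following consequence:
$$
X\in\mathfrak g_m\ \text{ acts on }L_m\text{ by }\ 2\pi i\langle\bar\mu(m),X\rangle. \tag{2}
$$

Call an equivariant spinor bundle $S$ on $M$ *adapted* if $\mathcal L_S\cong\det_{\mathbb C}\mathcal T$ equivariantly. The quantization in [LLSS] is the equivariant index of $S\otimes L$, where $S$ comes from a stable complex structure $\mathbb R^2\oplus TM\cong\mathbb C\oplus\mathcal T$. This $S$ is adapted, since its determinant line is $\det_{\mathbb C}(\mathbb C\oplus\mathcal T)$.

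The Atiyah–Singer formula reads $\operatorname{ind}(E)=\int\hat A(M)\,e^{c_1(\mathcal L_E)/2}$. So the integer $\operatorname{ind}(S\otimes L)$ depends on the adapted bundle $S$ only through its orientation.

### Reduction

Suppose $G$ acts freely on $P=\mu^{-1}(0)$. Let $p:P\to M_0=P/G$ be the quotient map, and put $L_0=(L|_P)/G$.

Along $P$ the sections $X_M$ span an isotropic subbundle $\underline{\mathfrak g}\subset\mathcal T$. By (1), $d\mu:\mathcal T|_P\to\mathfrak g$ is onto, with kernel the $\omega$-orthogonal $\underline{\mathfrak g}^\omega$. Hence $0$ is a regular value and $P$ is transverse to all intersections of the $Z_j$. The $f_j$ therefore descend and define a normal crossing divisor in $M_0$. Its log tangent bundle satisfies
$$
p^*\mathcal T_0=\underline{\mathfrak g}^\omega/\underline{\mathfrak g}, \tag{3}
$$
and the reduced form $\omega_0$ is the one induced by $\omega$.

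Choose a connection on $P$, and vectors $\partial_X$ along $P$, linear in $X$, with $d\mu(\partial_X)=X$. This gives a splitting along $P$:
$$
TM=p^*TM_0\oplus\mathfrak g_{\mathbb C},\qquad X+iY\longleftrightarrow\partial_X+Y_M. \tag{4}
$$
Through (4), an orientation of $M$ gives the *induced orientation* of $M_0$. This is the usual convention: since $\omega(\partial_X,Y_M)=\langle X,Y\rangle$ off the divisor, the orientation of $\omega$ induces that of $\omega_0$.

**Theorem A.** *Let $S$ be an adapted equivariant spinor bundle on $M$. Assume that $G$ acts freely on $\mu^{-1}(0)$. Assume also that $\mu$ is proper, or only that*

$(*)$ *no sequence $m_k\in M^\circ$ with $\mu(m_k)\to0$ converges to a point outside $M^\circ$.*

*Then $M_0$ is compact, and for every adapted spinor bundle $S_0$ on $M_0$ with the induced orientation,*
$$
\operatorname{ind}(S\otimes L)^G=\operatorname{ind}(S_0\otimes L_0).
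$$

This contains [LLSS, Theorem 4.13].

## 3. Localization for Dirac operators

This section involves no symplectic geometry. Let $M^n$ be a closed $G$-manifold with an equivariant spinor bundle $E$, and let $\phi:M\to\mathfrak g$ be any smooth equivariant map. Assume that $0$ is a regular value and that $G$ acts freely on $P=\phi^{-1}(0)$. Put $M_0=P/G$.

Since $\phi$ is a proper submersion near $P$, a neighbourhood $U$ of $P$ is equivariantly $P\times\{\xi\in\mathfrak g:|\xi|<r_0\}$, with $\phi=\xi$. The splitting (4) holds on all of $U$, with $\partial_X$ the constant vector fields of the second factor. Shrink $U$ and choose an invariant metric on $M$ which on $U$ is the orthogonal sum of a metric on $M_0$ and the given metric on $\mathfrak g_{\mathbb C}$.

The bundle $E_0=\operatorname{Hom}_{\mathrm{Cl}(\mathfrak g_{\mathbb C})}(\Lambda\mathfrak g_{\mathbb C},E|_P)/G$ is a spinor bundle on $M_0$ with the induced orientation, and
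$$
E|_U\cong p^*E_0\,\hat\otimes\,\Lambda\mathfrak g_{\mathbb C}. \tag{5}
$$
Indeed, the two sides differ by an equivariant line bundle, which is trivial on $P$ and hence on $U$.

For an endomorphism $F$ of a Euclidean space, let $\|F\|_1=\operatorname{tr}(F^*F)^{1/2}=\operatorname{tr}(FF^*)^{1/2}$ be the trace norm. For skew $F$ this is the sum of the absolute values of the eigenvalues.

**Theorem B.** *Suppose that at every point $m$ where $\beta=\phi(m)$ is a nonzero element of $\mathfrak g_m$,*
$$
w+\tfrac12\|K\|_1>\|K_O\|_1. \tag{W}
$$
*Here $\beta$ acts by $iw$ on $(\mathcal L_E)_m$, by $K$ on $T_mM$, and by $K_O$ on $O=T_m(G\cdot m)$. Then $\operatorname{ind}(E)^G=\operatorname{ind}(E_0)$.*

### 3.1. The estimate away from $P$

Let $\nabla$ denote both the Levi-Civita connection and an invariant Hermitian Clifford connection on $E$, and let $D$ be the Dirac operator. Put
$$
\kappa(m)=\phi(m)_M(m),\qquad A=\nabla\kappa\in\operatorname{End}(TM),\qquad D_t=D-it\,c(\kappa)\quad(t>0).
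$$
The operator $D_t$ is odd, invariant and self-adjoint, and has the same equivariant index as $D$.

For $F\in\operatorname{End}(T_mM)$, put $q(F)=i\sum_jc(e_j)c(Fe_j)$. This does not depend on the orthonormal basis $(e_j)$. Taking an eigenbasis of $F^*F$ gives
$$
\|q(F)\|\le\sum_j|Fe_j|=\|F\|_1. \tag{6}
$$

An element $X\in\mathfrak g$ acts on sections by $\rho(X)=\nabla_{X_M}+\tau(X)$, where $\tau(X)$ is a bundle endomorphism. So $\nabla_\kappa=-\tau(\phi)$ on invariant sections. Since $Dc(\kappa)+c(\kappa)D=\sum_jc(e_j)c(Ae_j)-2\nabla_\kappa$, we have on invariant sections
$$
D_t^2=D^2+t^2|\kappa|^2+tB,\qquad B=-q(A)-2i\tau(\phi). \tag{7}
$$
Let $b(m)$ be the least eigenvalue of the self-adjoint part of $B_m$. This is a continuous function on $M$.

**Lemma 1.** *At every zero $m\notin P$ of $\kappa$, we have $b+\|A\|_1>0$.*

*Proof.* Here $\beta=\phi(m)$ is a nonzero element of $\mathfrak g_m$, and $\tau(\beta)$ is its action on $E_m$. Both $\tau(\beta)$ and $\frac14\sum_jc(e_j)c(Ke_j)$ have commutator $c(Kv)$ with $c(v)$. Their difference is therefore a scalar, and $\beta$ acts on the determinant line by twice this scalar. Thus
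$$
\tau(\beta)=\tfrac14\sum_jc(e_j)c(Ke_j)+\tfrac i2w .
$$
By the product rule, $A=R-K$, where $Rv=(d\phi(v))_M(m)$. Hence $B=w-\frac12q(A+R)$, and (6) gives
$$
b+\|A\|_1\ \ge\ w+\tfrac12\big(\|A\|_1-\|R\|_1\big). \tag{8}
$$

Write $T_mM=O\oplus N$ orthogonally, so that $K=K_O\oplus K_N$. As $\kappa$ is invariant and vanishes at $m$, the map $A$ kills $O$ and commutes with $K$. The map $R=A+K$ takes values in $O$. Therefore
$$
A=\begin{pmatrix}0&r\\0&-K_N\end{pmatrix},\qquad
R=\begin{pmatrix}K_O&r\\0&0\end{pmatrix},\qquad rK_N=K_Or
$$
for some $r:N\to O$. It follows that
$$
\|A\|_1=\operatorname{tr}_N(r^*r-K_N^2)^{1/2},\qquad
\|R\|_1=\operatorname{tr}_O(rr^*-K_O^2)^{1/2}.
$$

The isomorphism $r:(\ker r)^\perp\to\operatorname{im}r$ intertwines $r^*r$ with $rr^*$, and $K_N$ with $K_O$. So the contributions of these two subspaces cancel, both in $\|A\|_1-\|R\|_1$ and in $\|K_N\|_1-\|K_O\|_1$. On their orthogonal complements, $r^*r$ and $rr^*$ vanish. Hence
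$$
\|A\|_1-\|R\|_1=\|K_N\|_1-\|K_O\|_1=\|K\|_1-2\|K_O\|_1 .
$$
By (W), the right side of (8) is positive. ∎

**Lemma 2.** *For each compact $C\subset M\setminus P$ there is $\eta>0$ such that $\|D_ts\|\ge\eta\sqrt t\,\|s\|$ for all large $t$ and all smooth invariant sections $s$ supported in $C$.*

*Proof.* By Lemma 1 and compactness, there is $\delta>0$ with $b+\|A\|_1>n\delta$ at all zeros of $\kappa$ in $C$. Define a smooth vector field on $M$ by
$$
\zeta=A^*(AA^*+\delta^2)^{-1/2}\kappa .
$$
Then $|\zeta|<|\kappa|$ wherever $\kappa\neq0$. At a zero of $\kappa$, in terms of the singular values $\sigma_j$ of $A$,
$$
\operatorname{div}\zeta=\operatorname{tr}\big(A^*(AA^*+\delta^2)^{-1/2}A\big)=\sum_j\frac{\sigma_j^2}{\sqrt{\sigma_j^2+\delta^2}}\ \ge\ \|A\|_1-n\delta .
$$
So $h_1=|\kappa|^2-|\zeta|^2$ is nonnegative, and $h_2=b+\operatorname{div}\zeta$ is positive at the zeros of $h_1$ in $C$. By compactness, there is $\eta>0$ such that $th_1+h_2\ge2\eta^2$ on $C$ for all large $t$.

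Integration by parts gives
$$
t\int(\operatorname{div}\zeta)|s|^2=-2t\operatorname{Re}\int\langle\nabla_\zeta s,s\rangle\ \le\ \|\nabla s\|^2+t^2\int|\zeta|^2|s|^2 .
$$
The Lichnerowicz formula gives $\|\nabla s\|^2\le\|Ds\|^2+C_0\|s\|^2$ for a constant $C_0$. Combining these with (7),
$$
\|D_ts\|^2\ \ge\ t\int(th_1+h_2)|s|^2-C_0\|s\|^2\ \ge\ (2\eta^2t-C_0)\|s\|^2 .
$$
For large $t$ this is at least $\eta^2t\|s\|^2$. ∎

### 3.2. The estimate near $P$

Let $D_0$ be a Dirac operator of $E_0$. Let $D_H=\sum_jc(e_j)\nabla_{e_j}$ be its lift to $p^*E_0\to P$, formed with a horizontal orthonormal frame and the pulled-back connection. On invariant sections, $D_H=D_0$.

Let $(X_a)$ be an orthonormal basis of $\mathfrak g$, and put $\partial_a=\partial_{X_a}$. Using (5), consider on $U$ the odd invariant operator
$$
D'=D_H+\sum_ac(\partial_a)\,\partial_a+\sum_ac\big((X_a)_M\big)\rho(X_a).
$$
It is symmetric, because the Riemannian density on $U\subset P\times\mathfrak g$ is the product density, and the two skew factors in each term of the sums commute. It has the same symbol as $D$, so $D'-D$ is a self-adjoint bundle endomorphism.

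Multiply $D'-D$ by an invariant cutoff function and add the result to $D$. This changes $D_t$ by a bounded operator independent of $t$. So the index is unchanged, and Lemma 2 remains true with a smaller $\eta$. After shrinking $U$, we may thus assume that $D=D'$ on $U$.

Under (4) we have $\kappa=i\xi$. Writing $\theta_a=X_a\wedge$, we get on invariant sections over $U$
$$
D_t=D_H+W_t,\qquad W_t=\sum_a\big((\theta_a-\theta_a^*)\partial_a+t\xi_a(\theta_a+\theta_a^*)\big).
$$
The operators $D_H$ and $W_t$ are defined on all of $P\times\mathfrak g$. They are odd and act on different factors of a graded tensor product, so they anticommute.

On $L^2(\mathfrak g,\Lambda\mathfrak g_{\mathbb C})$, the square of $W_t$ is the harmonic oscillator
$$
W_t^2=\sum_a\big(-\partial_a^2+t^2\xi_a^2-t+2t\,\theta_a\theta_a^*\big).
$$
Its kernel is spanned by the unit vector $\gamma_t=\mathrm{const}\cdot e^{-t|\xi|^2/2}$, which has exterior degree $0$ and is invariant. Its other eigenvalues are at least $2t$.

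Fix $\lambda>0$ such that every nonzero eigenvalue of $D_0$ has absolute value at least $\lambda$.

**Lemma 3.** *Let $2t\ge\lambda^2$. If $s$ is smooth, invariant, compactly supported in $U$ and orthogonal to $\ker D_0\otimes\gamma_t$, then $\|D_ts\|\ge\lambda\|s\|$.*

*Proof.* On $P\times\mathfrak g$, write $s=u\otimes\gamma_t+s'$, with $s'$ orthogonal to $\gamma_t$ on each fibre $\mathfrak g$. Then $u$ is invariant, so it is a section of $E_0$, and it is orthogonal to $\ker D_0$. Since $D_H$ preserves this decomposition,
$$
\|D_ts\|^2=\|D_Hs\|^2+\|W_ts\|^2\ \ge\ \lambda^2\|u\otimes\gamma_t\|^2+2t\|s'\|^2\ \ge\ \lambda^2\|s\|^2. \qquad ∎
$$

### 3.3. Proof of Theorem B

Let $\mathcal H_t$ be the span of the invariant eigensections of $D_t^2$ with eigenvalue at most $\lambda^2/4$. The operator $D_t$ pairs the even and odd eigensections with nonzero eigenvalue, so
$$
\operatorname{ind}(E)^G=\dim\mathcal H_t^+-\dim\mathcal H_t^- .
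$$

Choose a cutoff function $\chi=\chi(|\xi|)$ with values in $[0,1]$, supported in $U$ and equal to $1$ near $P$. The graded space
$$
\mathcal K_t=\{\chi\,u\otimes\gamma_t:\ u\in\ker D_0\}
$$
is isomorphic to $\ker D_0$. The orthogonal projection $\mathcal K_t\to\mathcal H_t$ preserves the grading, so it suffices to show that it is bijective for large $t$.

*Injectivity.* For $s=\chi\,u\otimes\gamma_t\in\mathcal K_t$ we have $D_ts=c(d\chi)(u\otimes\gamma_t)$. Since $\gamma_t$ concentrates at $\xi=0$, this gives $\|D_ts\|=o(1)\|s\|$, uniformly in $u$. On the other hand, an invariant $s\perp\mathcal H_t$ satisfies $\|D_ts\|\ge\frac\lambda2\|s\|$.

*Surjectivity.* Suppose that $s\in\mathcal H_t$ is a unit vector orthogonal to $\mathcal K_t$. Fix a smooth invariant function $\psi:M\to[0,1]$ that vanishes near $P$ and equals $1$ on the support of $1-\chi$. Then $\|D_t(\psi s)\|\le\frac\lambda2+\sup|d\psi|$, so Lemma 2 gives $\|\psi s\|=O(t^{-1/2})$. Consequently
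$$
\|\chi s\|=1-O(t^{-1/2}),\qquad\|D_t(\chi s)\|\le\tfrac\lambda2+O(t^{-1/2}).
$$
But $\chi s$ is orthogonal to $\ker D_0\otimes\gamma_t$, so this contradicts Lemma 3 for large $t$.

If $P$ is empty, Lemma 2 with $C=M$ shows directly that $\operatorname{ind}(E)^G=0$. ∎

## 4. Proof of Theorem A

We apply Theorem B to $E=S\otimes L$ and a truncation $\phi$ of $\mu$.

### Step 1. Truncating the momentum map

For $0<\epsilon<1$, choose a smooth function $\ell_\epsilon:\mathbb R\to(0,\infty)$ with $\ell_\epsilon(x)=|x|$ for $|x|\ge\epsilon$ and $\ell_\epsilon(x)\le\epsilon$ otherwise. The map
$$
\phi_\epsilon=\bar\mu-\sum_j\log\ell_\epsilon(f_j)\,c_j \tag{9}
$$
is smooth and equivariant on $M$. It equals $\mu$ outside the closed set $\Sigma_\epsilon=\bigcup_{c_j\ne0}\{|f_j|\le\epsilon\}$.

We claim that for small $\epsilon$ it has no zero in $\Sigma_\epsilon$. Otherwise there are $\epsilon_k\to0$ and zeros $m_k$ of $\phi_{\epsilon_k}$ that converge to a point $m\notin M^\circ$. Take coordinates at $m$ that include the $f_j$ vanishing at $m$. Replace each such coordinate $f_j(m_k)$ by $\ell_{\epsilon_k}(f_j(m_k))$. This gives points $m_k'\in M^\circ$ with $m_k'\to m$.

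In $\mu(m_k')-\phi_{\epsilon_k}(m_k)$, the terms with $f_j(m)=0$ cancel, and the rest tends to $0$ by continuity. So $\mu(m_k')\to0$, contradicting $(*)$.

Fix such an $\epsilon$ and put $\phi=\phi_\epsilon$. Then $\Sigma_\epsilon$ contains no zero of $\phi$. By $(*)$, we may take $\epsilon$ so small that it also contains no zero of $\mu$. Thus $\phi^{-1}(0)=\mu^{-1}(0)=P$, this set is compact, and $\phi=\mu$ near $P$.

### Step 2. The weight inequality

Let $m$ be any point, possibly on the divisor, such that $\beta=\phi(m)$ is a nonzero element of $\mathfrak g_m$.

*The tangent space.* The kernel of $\mathcal T_m\to T_mM$ has the basis $f_j\,\partial/\partial f_j$, where $f_j(m)=0$, and the corresponding $df_j$ form a basis of the dual of the cokernel. Since the $f_j$ are invariant, $G_m$ acts trivially on both spaces. So $\mathcal T_m\cong T_mM$ as $G_m$-modules, and we may compute $\|K\|_1$ on $\mathcal T_m$.

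Also $X_Mf_j=0$, so $X_M$ has no $\partial/\partial f_j$ component. Hence $X_M(m)$ vanishes in $\mathcal T_m$ exactly when $X\in\mathfrak g_m$. This holds at every point of $M$, and it lets us regard $O$ as a submodule of $\mathcal T_m$.

*The line bundle.* By (1) and continuity, we have on all of $M$
$$
\iota(X_M)\omega=-d\langle\bar\mu,X\rangle+\sum_j\langle c_j,X\rangle\,\frac{df_j}{f_j}.
$$
Evaluating this on $f_j\,\partial/\partial f_j$ at $z\in Z_j$ shows that $c_j\perp\mathfrak g_z$. Since $U_j$ retracts equivariantly onto $Z_j$, the same holds for all $z\in U_j$.

So at $m$, the $j$-th term of the sum in (9) is orthogonal to $\beta$ if $m\in U_j$, and it is zero otherwise. By (2), $\beta$ acts on $L_m$ by $2\pi i|\beta|^2$.

Write $\mathcal T_m=\bigoplus_{a\in\mathbb R}V_a$, where $K=aJ$ on $V_a$, and let $n_a=\dim_{\mathbb C}V_a$. Since $\mathcal L_E=\det_{\mathbb C}\mathcal T\otimes L^2$,
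$$
w+\tfrac12\|K\|_1=4\pi|\beta|^2+\sum_a(a+|a|)\,n_a\ >\ \sum_{a>0}2a\,n_a. \tag{10}
$$

*The orbit.* Off the divisor, (1) and equivariance give $\omega(X_M,Y_M)=\langle\mu,[X,Y]\rangle$. As $\mu-\phi$ is central, this equals $\langle\phi,[X,Y]\rangle$. By continuity, $\omega(X_M,Y_M)=\langle\phi,[X,Y]\rangle$ on all of $M$.

For $v=X_M(m)\in O$ we have $Kv=[\beta,X]_M(m)$. Therefore
$$
\omega(v,Kv)=\langle\beta,[X,[\beta,X]]\rangle=|[\beta,X]|^2,
$$
which is positive unless $Kv=0$.

For $a>0$, let $O_a=O\cap\ker(K^2+a^2)$, a subspace of $V_a\oplus V_{-a}$. The quadratic form $\omega(v,Kv)$ is positive definite on $O_a$ and negative definite on $V_{-a}$. So $O_a\cap V_{-a}=0$, and $\dim_{\mathbb R}O_a\le2n_a$. Hence
$$
\|K_O\|_1=\sum_{a>0}a\dim_{\mathbb R}O_a\ \le\ \sum_{a>0}2a\,n_a .
$$
Together with (10), this is (W). Theorem B now gives $\operatorname{ind}(S\otimes L)^G=\operatorname{ind}(E_0)$.

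### Step 3. The reduced spinor bundle

Along $P$ the bundle $\underline{\mathfrak g}$ is isotropic, so $\underline{\mathfrak g}\oplus J\underline{\mathfrak g}\cong\mathfrak g_{\mathbb C}$ is a complex subbundle of $\mathcal T|_P$. Its orthogonal complement is $J$-invariant, and by (3) it maps isomorphically and symplectically onto $p^*\mathcal T_0$. Thus
$$
\mathcal T|_P\cong p^*\mathcal T_0\oplus\mathfrak g_{\mathbb C}
$$
as equivariant complex bundles, where $\mathcal T_0$ carries an $\omega_0$-compatible complex structure.

Comparing determinant lines in (5) gives $\mathcal L_{E_0}\cong\det_{\mathbb C}\mathcal T_0\otimes L_0^2$. So $E_0\otimes L_0^{-1}$ is an adapted spinor bundle on $M_0$ with the induced orientation. As noted in Section 2, all such bundles give the same index after twisting by $L_0$. Hence $\operatorname{ind}(E_0)=\operatorname{ind}(S_0\otimes L_0)$, which proves Theorem A. ∎
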